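\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\p}{\partial}
\newcommand{\bc}{\bar c}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{On the Uniqueness of the BRST Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all local symmetries of gauge fixed Yang-Mills theory, for a compact
simple group, any linear covariant gauge and any dimension $d\geq3$. Neither
covariance nor a bound on the number of derivatives is assumed. At ghost number
one, only the BRST transformation and the constant shift of the antighost
survive on shell. We then prove that every nontrivial, translation invariant,
off-shell nilpotent symmetry of ghost number one without a constant term is the
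usual BRST transformation, up to a formal change of variables which preserves
the action.
\end{abstract}

Gauge fixed actions are often invariant under nilpotent transformations which
do not look like the BRST transformations \cite{LM,Lahiri}. Rivelles explained a
number of them as the usual transformations written in other variables. The
change of variables is a symmetry of the action, acting either on the ghosts
\cite{Guises} or on the Lagrange multiplier and its momentum \cite{Rivelles}. In
the second case it is a reflection, and it reproduces the transformations of
Lahiri \cite{Lahiri}. Later work has enlarged the list and organized it by
discrete groups \cite{MRT}. These constructions give examples. They do not say
which symmetries exist, or whether every nilpotent one must arise in this way.
The symmetries of the Yang-Mills equations before gauge fixing are classified in
\cite{Torre,Pohjanpelto}, and point symmetries in the Lorenz gauge are studied
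in \cite{Marchildon}, but ghosts and the auxiliary field are absent there. Here
we answer both questions for the local symmetries of the full gauge fixed
Yang-Mills theory. The main idea is to use a ghost as a probe, since the
Faddeev-Popov operator turns out to have very few local symmetries.

Let $\g$ be a compact simple Lie algebra, and take Minkowski space of dimension
$d\geq3$. We write $[Y,Z]^a=f^{abc}Y^bZ^c$, $\hat Y=[Y,\,\cdot\,]$ and
$D_\mu=\p_\mu+\hat A_\mu$. The action is
\begin{equation}\label{S}
S=\int d^dx\left(-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}+b\cdot\p^\mu A_\mu
+\half\xi\,b\cdot b+\p^\mu\bc\cdot D_\mu c\right),
\end{equation}
where $\xi$ is any real number. Its field equations are
\begin{equation}\label{eom}
D^\mu F_{\mu\nu}=\p_\nu b+[\p_\nu\bc,c],\qquad h\equiv\p\cdot A+\xi b=0,\qquad
L_cc=0,\qquad L_{\bc}\bc=0,
\end{equation}
with
\begin{equation}
L_\psi=\Box+\hat A^\mu\p_\mu+u_\psi,\qquad u_{\bc}=0,\qquad u_c=\p\cdot\hat A .
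\end{equation}
On shell $u_c=-\xi\hat b$.

A local function is a polynomial in the fields and their derivatives, with
coefficients that are smooth functions of $x$. We allow complex coefficients. A
local transformation $X$ assigns a local function to each field, and acts as a
graded left derivation commuting with $\p_\mu$. It is a symmetry of (\ref{eom})
if the variation of these equations vanishes on shell. This includes all
symmetries of $S$. It is trivial if $X$ itself vanishes on shell.

The following symmetries are known. Fields which are not displayed are inert,
and $\epsilon\in\g$ is constant. For every $\xi$ there are the BRST and
anti-BRST transformations \cite{BRS,CF} and the shift of the antighost,
\begin{align}
&sA_\mu=D_\mu c,\quad sc=-\half[c,c],\quad s\bc=b,\label{s}\\
&\bar sA_\mu=D_\mu\bc,\quad\bar s\bc=-\half[\bc,\bc],\quad
\bar sc=-b-[\bc,c],\quad\bar sb=[b,\bc],\label{sbar}\\
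&\bar G_\epsilon\bc=\epsilon .\label{Gbar}
\end{align}
There are also the colour rotations $\phi\to[\epsilon,\phi]$, the ghost number
scaling, and
\begin{equation}\label{Xv}
\begin{gathered}
X_vA_\mu=\cL_vA_\mu,\qquad X_vb=(v\cdot\p+2\theta)b,\\
X_vc=(v\cdot\p+\theta)c,\qquad X_v\bc=(v\cdot\p+\theta)\bc .
\end{gathered}
\end{equation}
Here $\cL_v$ is the Lie derivative and
$\p_\mu v_\nu+\p_\nu v_\mu=2\theta\eta_{\mu\nu}$ with $\theta$ constant, so that
(\ref{Xv}) consists of Poincar\'e transformations and dilatations. For $\xi=0$
there are in addition \cite{NO,BPS}
\begin{equation}\label{Landau}
\begin{aligned}
&B_\epsilon b=\epsilon, &&G_\epsilon c=\epsilon,\quad G_\epsilon b=[\bc,\epsilon],\\
&T\bc=c,\quad Tb=-\half[c,c],\qquad &&\bar Tc=\bc,\quad\bar Tb=-\half[\bc,\bc].
\end{aligned}
\end{equation}
All of these leave $S$ invariant, except that $X_vS=(4-d)\theta S$. Our first
result is that there is nothing else.

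\medskip\noindent
{\bf Theorem 1.} {\it Every local symmetry of (\ref{eom}) is a trivial one plus
a constant linear combination of (\ref{s})--(\ref{Xv}), the colour rotations,
the ghost number scaling and, if $\xi=0$, the transformations (\ref{Landau}).
In particular, every symmetry of ghost number one equals
$\alpha s+\bar G_\epsilon$ on shell, with $\alpha$ constant.}
\medskip

To prove this we need coordinates on shell. Give weight one to $A_\mu$, $c$,
$\bc$ and $\p_\mu$, and weight two to $b$. Functions of $x$ carry no weight. The
linearized field equations are of Cauchy-Kovalevskaya type, and the independent
variables are the spatial derivatives of
\begin{equation}\label{data}
A_0,\quad b,\quad A_i,\quad\dot A_i,\quad c,\quad\dot c,\quad\bc,\quad\dot{\bc}.
\end{equation}
By the Gauss law we may trade those derivatives of $A_0$ which contain $\p_1^2$
for the spatial derivatives of $\dot b$, and we do so. The weights are positive
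and the equations are homogeneous. Induction on the weight therefore shows that
these coordinates, together with the full field equations and their derivatives,
freely generate the local functions. An on-shell function is thus a polynomial
in the coordinates, and we expand it by degree as $f=f_0+f_1+\cdots$. On its
lowest term a derivative acts as it does in the free theory.

We shall use truncations in which one or both ghosts are set to zero. Then
$D^\nu D^\mu F_{\mu\nu}=0$ gives $L_{\bc}b=0$, and $b$ may be set to zero as
well. Each truncation just deletes the corresponding coordinates. Let $\psi$ be
$c$, $\bc$ or $b$, and let $L\psi=0$ be its equation. The part of a $\g$-valued
function which is linear in $\psi$ can be written as $P\psi$, with $P$ a matrix
differential operator whose coefficients lie in the truncation $\psi=0$. It
vanishes exactly when $P=P'L$ for some operator $P'$.

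We start with a property of the free theory and its truncations.

\medskip\noindent
(A) {\it Let $f\neq0$ be a free on-shell function of degree $m\geq1$ and highest
weight $w$. Then $k\cdot\p f$ has a nonzero part of weight $w+1$, for any
constant vector $k\neq0$. If $m\geq2$, then $\Box f$ has a nonzero part of
weight $w+2$.}
\medskip

Derivatives of the coefficients do not contribute to these parts, so we may
freeze $x$. The linear on-shell functions form a module $M$ over $\C[q]$, where
$q_\mu$ acts as $\p_\mu$. Let ${\cal O}=\C[q]/(q^2)$, which is an integral
domain for $d\geq3$. The fields $b,c,\bc$ generate a free ${\cal O}$-module, and
the quotient of $M$ by it is a sum of copies of ${\cal O}^d/{\cal O}q$. The
latter is torsion free. Indeed, a torsion element $y$ obeys
$y_\mu q_\nu=y_\nu q_\mu$. Since ${\cal O}$ is free over the polynomials in the
spatial momenta, $y_1q_2=y_2q_1$ gives $y_1=\lambda q_1$ with
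$\lambda\in{\cal O}$, and then $y=\lambda q$.

Finitely generated torsion free modules embed in free ones. Hence
$M^{\otimes m}$ has a filtration whose quotients embed in free modules over the
domain ${\cal O}^{\otimes m}$. The functions of degree $m$ are the graded
symmetric part of $M^{\otimes m}$, and $\p$ acts on them as the total momentum
$\ell=\sum_iq^{(i)}$. Now $k\cdot\ell$ is nonzero in ${\cal O}^{\otimes m}$, and
so is $\ell^2$ for $m\geq2$. They therefore act injectively, which proves (A).

Returning to the interacting theory and looking at lowest terms, we obtain three
consequences. A function whose derivatives all vanish is constant. A solution of
$L_\psi Y=0$ without constant or linear terms vanishes. Finally, {\it a symmetry
without constant or linear terms is trivial}. For the last one, note that the
lowest terms of $X$ solve the free equations. So $\Box$ annihilates those of
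$Xc$, $X\bc$ and $Xb$, which must vanish, and then it annihilates those of
$XA_\mu$.

\medskip\noindent
(B) {\it If a colour matrix $\sigma$ of on-shell functions obeys
$2k\cdot\p\sigma+[k\cdot\hat A,\sigma]=0$ for a constant $k\neq0$, then $\sigma$
is a field independent multiple of the identity.}
\medskip

In degree one we have $2k\cdot\p\sigma_1=-[k\cdot\hat A,\sigma_0]$. The right
side has weight one, so $\sigma_1=0$ by (A). By Schur's lemma $\sigma_0$ is then
a multiple of the identity. The difference $\sigma-\sigma_0$ solves the same
equation, so its lowest term is annihilated by $k\cdot\p$ and it vanishes.

We come to the central step. Let each of $L_1$, $L_2$ be one of the operators
$L_c$, $L_{\bc}$, with potentials $u_1$, $u_2$, and let $R=R^\nu\p_\nu+R'$. All
coefficients are taken in one of the truncations.

\medskip\noindent
(C) {\it Suppose that $L_2P+R=P'L_1$. Then, modulo left multiples of $L_1$, we
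have $P=v\cdot\p+p$. Here $v$ is a field independent conformal Killing vector,
$\p_\mu v_\nu+\p_\nu v_\mu=2\theta(x)\eta_{\mu\nu}$, and the matrix $p$ obeys}
\begin{align}
2\p_\nu p+[\hat A_\nu,p]+\Box v_\nu-\cL_v\hat A_\nu+(u_2-u_1)v_\nu+R_\nu&=0,
\label{E1}\\
\Box p+\hat A^\mu\p_\mu p+u_2p-pu_1-(v\cdot\p+2\theta)u_1+R'&=0.\label{E0}
\end{align}
{\it If $R_\nu=-\p_\nu\hat Y$ for some $Y$, then $v=0$ and $p_0$ is a multiple
of the identity. If $R_\nu=0$, then $P$ is a constant multiple $\alpha$ of the
identity and $\alpha(u_2-u_1)+R'=0$.}
\medskip

Reduce $P$ modulo $L_1$ until it contains at most one time derivative, and let
$n\geq1$ be its order. Its leading symbol $\sigma(k)$ does not vanish
identically on the complex null cone. Let $\tau(k)$ be the symbol of order
$n-1$. We have $L_2P-PL_1+R=P''L_1$, where $P''$ has order at most $n-1$. The
terms of order $n+1$ give
\begin{equation}\label{top}
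2k\cdot\p\sigma+[k\cdot\hat A,\sigma]=\rho\,k^2,
\end{equation}
where $\rho$ is the symbol of $P''$ of order $n-1$. Applying (B) at every null
$k$, we find that $\sigma$, and hence $\rho$, is a field independent multiple of
the identity.

Suppose that $n\geq2$. Then $R$ does not enter the terms of order $n$, which for
null $k$ read
\begin{equation}
2k\cdot\p\tau+[k\cdot\hat A,\tau]+\Box\sigma+\hat A^\mu\p_\mu\sigma
-\rho\,k\cdot\hat A+(u_2-u_1)\sigma
=\frac{\p\sigma}{\p k_\nu}\,k^\mu\p_\nu\hat A_\mu .
\end{equation}
Set $b$ and the ghosts to zero and take the part of degree one. Apart from
$2k\cdot\p\tau_1$, all terms have weight at most two. By (A), $\tau_1$ is
therefore linear in the undifferentiated $A_\mu^a$. The only relation among the
$\p_\nu A_\mu^a$ is $\p\cdot A^a=0$. Choosing a colour index $a$ and a matrix
entry for which $f^{abc}\neq0$, we get from weight two
\begin{equation}
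\frac{\p\sigma}{\p k_\nu}\,k^\mu-k^\nu t^\mu=\lambda\,\eta^{\mu\nu}
\end{equation}
for some $t^\mu$ and $\lambda$. The left side has rank at most two, and
$d\geq3$. So $\lambda=0$ and $\p\sigma/\p k_\nu$ is parallel to $k^\nu$. Euler's
relation then gives $n\sigma=0$ on the cone, a contradiction.

Thus $n\leq1$ and $\sigma=v\cdot k$, and (\ref{top}) is the conformal Killing
equation. We now apply $L_2P+R$ to a solution $\psi$ of $L_1\psi=0$ and
eliminate $\Box\psi$. The coefficients of $\p^\nu\psi$ and $\psi$ are (\ref{E1})
and (\ref{E0}).

If $R_\nu=-\p_\nu\hat Y$, set $b$ and the ghosts to zero and take the curl of
the degree one part of (\ref{E1}). Its part of weight three is
$v\cdot\p\,\p_{[\mu}\hat A_{\nu]}=0$, so $v=0$ by (A). Its part of weight two is
then $[\p_{[\mu}\hat A_{\nu]},p_0]=0$, so $p_0$ is a multiple of the identity.
If $R_\nu=0$, we apply (B) to (\ref{E1}) and find that $p$ is a constant
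multiple of the identity. The last assertion is then (\ref{E0}).

We can now list the local zero modes of the Faddeev-Popov operators.

\medskip\noindent
(D) {\it Let $\psi$ be one of $c$, $\bc$, and let $\chi$ be the other. In the
truncation $\psi=0$, every solution of $L_\psi Y=0$ is
$Y=\epsilon+\alpha b+\beta\chi$ with constant $\epsilon$, $\alpha$, $\beta$.
Moreover $\xi\beta=0$, and $\xi\epsilon=0$ if $\psi=c$.}
\medskip

We treat each power of $\chi$ separately. Powers higher than one are excluded by
(A). For $Y=P\chi$ we use (C) with $R=0$, and obtain $P=\beta$ with
$\beta(u_c-u_{\bc})=0$, that is, $\xi\beta=0$.

It remains to consider $Y$ without ghosts. First set $b=0$. The transformation
$s$ acts on the truncation $b=\bc=0$, and $sY=Pc$ obeys
$L_\psi(sY)-[\p_\mu Y,D^\mu c]=0$. This is (C) with $R_\nu=-\p_\nu\hat Y$. So
$v=0$, $p_0$ is a multiple of the identity, and (\ref{E1}) becomes
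\begin{equation}
\p_\nu(2p-\hat Y)+[\hat A_\nu,p]=0 .
\end{equation}
Degree zero and its trace show that $Y_0$ is a constant $\epsilon$. Degree one
gives $2p_1=\hat Y_1$. Degree two then says that $[A_\nu,Y_1]$ is a gradient in
the free theory.

Let $y$ be the part of $Y_1$ of highest weight, with $x$ frozen. The curl of
$[A_\nu,y]$ vanishes. We evaluate it on
$A_\mu=z\,e_\mu\exp(q\cdot x)+z'e'_\mu\exp(q'\cdot x)$, where $z,z'\in\g$, the
momenta are null and the polarizations are transverse. If $Z$ and $Z'$ are the
amplitudes of $y$ on the two waves, the cross term is
\begin{equation}
(q+q')\wedge\big(e\,[z,Z']+e'\,[z',Z]\big)=0 .
\end{equation}
Given $q'\neq0$ and $e'$, choose $q$ with $q\cdot q'\neq0$. The span of $q+q'$
and $e'$ meets $q^\perp$ in at most a line, so we can choose $e$ outside this
span. Then $[z,Z']=0$ for all $z$, and $Z'=0$. Thus $y$ vanishes on every
transverse wave. It is therefore a torsion element of ${\cal O}^d/{\cal O}q$,
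and so it is zero. Hence $Y_1=0$, and $Y=\epsilon$ at $b=0$ by (A).

Now restore $b$ and write $Y=\epsilon+Pb+O(b^2)$. The terms linear in $b$ give
(C) with $L_1=L_2$ and $R_\nu=0$, where $R'=\xi\hat\epsilon$ for $\psi=c$ and
$R'=0$ for $\psi=\bc$. So $P=\alpha$ and $R'=0$. Since $L_\psi b=0$, the
remainder $Y-\epsilon-\alpha b$ is a solution without constant or linear terms.
It vanishes, and (D) is proved.

Let us prove Theorem 1. We work on shell and may assume that $X$ has a definite
ghost number $N$. The probe is $\psi=\bc$ if $N\geq0$ and $\psi=c$ if $N<0$. Let
$I$ be the ideal generated by $\psi$ and its derivatives. Varying
$L_\psi\psi=0$ gives
\begin{equation}\label{var}
L_\psi(X\psi)+[XA^\mu,\p_\mu\psi]+(Xu_\psi)\psi=0 .
\end{equation}
Modulo $I$, this says that $X\psi$ is one of the zero modes (D). These are
exactly the values of $\bar G_\epsilon$, $s$, $T$ on $\bc$, or of $G_\epsilon$,
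$\bar s$, $\bar T$ on $c$, with the right restrictions on $\xi$. After
subtracting them we have $X\psi=P\psi$ modulo $I^2$.

The part of (\ref{var}) linear in $\psi$ is now (C), with $L_1=L_2=L_\psi$,
$R_\nu=X\hat A_\nu$ and $R'=Xu_\psi$. Recall that for $d\geq3$ the function
$\theta$ is affine and $\Box v_\nu=(2-d)\p_\nu\theta$. Write $p=\hat\omega+p'$,
where $p'$ is orthogonal to all matrices $\hat Y$ in the trace form. The
corresponding part of (\ref{E1}) is the equation in (B), for every $k$, with
$\sigma=p'-\half(d-2)\theta$. So (\ref{E1}) gives, modulo $I$,
\begin{equation}\label{XA}
p=\hat\omega+\lambda+\half(d-2)\theta,\qquad
XA_\nu=\cL_vA_\nu-2\p_\nu\omega-[A_\nu,\omega],
\end{equation}
with $\lambda$ constant. The trace and the antisymmetric part of (\ref{E0}) are
then
\begin{equation}\label{omega}
A^\mu\cdot\p_\mu\omega=0,\qquad
\Box\omega+\half[A^\mu,\p_\mu\omega]+\half(d-2)A^\mu\p_\mu\theta=0 .
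\end{equation}
For $\psi=\bc$ this is immediate. For $\psi=c$ one uses
$\p^\nu\cL_vA_\nu=(v\cdot\p+2\theta)\,\p\cdot A+A^\nu\Box v_\nu$. The terms
containing $u_c$ then add up to $-2$ times the second expression in
(\ref{omega}), so only its overall sign changes.

The first equation in (\ref{omega}) shows in degree one that $\omega_0$ is
constant. In degree two it reads $A^\mu\cdot\p_\mu\omega_1=0$. If
$\omega_1\neq0$, then by (A) some $\p_\mu\omega_1^a$ contains a coordinate of
weight at least two. The coefficient of that coordinate in the equation is a
nonzero combination of the $A^{\mu a}$, which is impossible. So $\omega_1=0$.
The second equation shows in degree one that $\theta$ is constant, and then (A)
gives $\omega=\omega_0$.

The quantities $v$, $\omega$ and $\lambda$ are thus field independent, and they
vanish unless $N=0$. We remove them by subtracting $X_v$, a colour rotation and
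a ghost number scaling. Then $XA_\mu\in I$ and $X\psi\in I^2$. The first two
equations in (\ref{eom}) now give $\p_\nu Xb=0$ and $\xi Xb=0$ modulo $I$. After
subtracting $B_\epsilon$ if $\xi=0$, we also have $Xb\in I$.

By ghost number, every term of $XA_\mu$ and $Xb$ now contains both $c$ and
$\bc$. If $N\neq0$, every term of $X\chi$ contains at least two ghosts. Then $X$
has no constant or linear terms and is trivial. This proves the theorem for
$N\neq0$.

If $N=0$, then $L_c(Xc)=0$ modulo $I$, and (C) gives $Xc=\alpha c$ modulo $I$.
This is the only linear term left in $X$. The commutator $[X,s]$ has ghost
number one, so it equals $\alpha's+\bar G_\epsilon$ by the case just proved. Its
linear part is $\alpha\,\p_\mu c$ on $A_\mu$ and zero on $\bc$. Hence
$\alpha=\alpha'=0$ and $X$ is trivial. This completes the proof of Theorem 1.

The symmetries of the action are given by the same list, with the dilatation
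omitted when $d\neq4$. Indeed, the variation of $S$ under a trivial
transformation has a part bilinear in the ghosts of the form
$\int\bc\cdot\Box P\Box c$. This cannot cancel a nonzero multiple of
$\int\bc\cdot\Box c$.

We turn to the off-shell problem. Two forms of the BRST transformations may
differ by trivial terms, as those of \cite{Lahiri,Rivelles} do, and nilpotency
is a nonlinear condition on these terms. From now on all coefficients are
independent of $x$. A transformation has weight $j$ if it raises weights by $j$,
so that $s$ has weight one. By a formal change of variables we mean an
invertible substitution of the fields by series in increasing weight, each term
of which is a local function.

\medskip\noindent
{\bf Theorem 2.} {\it Let $Q$ be a nontrivial local symmetry of $S$ of ghost
number one, with no explicit dependence on $x$ and no field independent term. If
$Q^2=0$ off shell, then $Q=\Phi\,s\,\Phi^{-1}$ for a formal change of variables
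$\Phi$ which leaves $S$ invariant.}
\medskip

By Theorem 1, $Q-\alpha s$ is trivial for some $\alpha\neq0$. Rescaling $c$ and
$\bc$ by inverse factors, we arrange that $\alpha=1$. Each weight component of
$Q-s$ is then a trivial symmetry of $S$. The field equation $h$ has weight two
and the others have weight three. Counting weights and ghost numbers, we find no
component of weight less than one. The component $Q_1$ of weight one agrees with
$s$ on $A_\mu$ and $c$, and
\begin{equation}
Q_1\bc=b+\kappa h,\qquad Q_1b=\kappa'L_cc+r(c,h),
\end{equation}
where $\kappa$, $\kappa'$ are constant colour matrices and $r$ is bilinear. The
quadratic terms of $Q_1S=0$ give $\kappa'=\kappa^T$. Nilpotency requires
\begin{equation}
0=Q_1^2\bc=(\kappa+\kappa^T+\xi\kappa\kappa^T)L_cc+(1+\xi\kappa)\,r(c,h).
\end{equation}
Therefore
\begin{equation}\label{kappa}
\kappa+\kappa^T+\xi\kappa\kappa^T=0,\qquad r=0,
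\end{equation}
where the second equation follows because the first makes $1+\xi\kappa$
orthogonal. The first equation also implies that $\kappa$ commutes with
$\kappa^T$. Consider the substitution
\begin{equation}\label{Phi}
\Phi_\kappa:\quad b\to b+\kappa\,(\p\cdot A+\xi b).
\end{equation}
It changes the Lagrangian by
$\half h\cdot(\kappa+\kappa^T+\xi\kappa^T\kappa)h=0$, its inverse is
$\Phi_{\kappa^T}$, and $\Phi_\kappa s\Phi_\kappa^{-1}=Q_1$. We may thus assume
that $Q_1=s$.

Suppose that $Q=s+t+\cdots$, where $t$ has weight $j\geq2$ and the dots have
higher weight. By Theorem 1, $t$ is trivial, and $Q^2=0$ gives $\{s,t\}=0$. It
is enough to find a symmetry $U$ of $S$, of ghost number zero and weight $j-1$,
such that
\begin{equation}\label{goal}
t=[s,U].
\end{equation}
Then $e^UQe^{-U}$ agrees with $s$ through weight $j$ and we can repeat the step.
Only finitely many steps affect any given weight, so their product defines
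$\Phi$.

To find $U$ we introduce antifields $\phi^*$ \cite{BV}, of weight three minus
the weight of $\phi$. All weights are still positive. Let $\cF_n$ be the space
of local functionals of degree $n$ in the antifields, and put
$\cF_{\leq1}=\cF_0+\cF_1$. A transformation $X$ is represented by
$\tilde X=\int\pm\phi^*X\phi\in\cF_1$, whose ghost number is one less than that
of $X$. The antibrackets with $S$ and with $\tilde s$ are anticommuting
differentials $\cD_S$ and $\cD_s$ of weight one. The first lowers $n$ by one and
the second preserves it. Up to signs, $\cD_S\tilde X=XS$ and $\cD_s\tilde X$
represents the graded commutator of $s$ and $X$. We write $\cD=\cD_S+\cD_s$.

The next statement expresses the absence of gauge symmetries in $S$. Results of
this type are standard \cite{BHHS}, and we include a proof of the version we
need.

\medskip\noindent
(E) {\it Every $\cD_S$-closed element of $\cF_n$ with $n\geq2$ is
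$\cD_S$-exact. So is $\tilde t$, if $t$ is a trivial symmetry of $S$.}
\medskip

At fixed weight the total degree $m$ in fields and antifields is bounded.
Removing lowest terms one after another, we are reduced to the free theory at
fixed $m$. The kinetic matrix $K(q)$ has nonzero determinant, so it gives a
two-term free resolution of $M$. Local functions of degree $m$ are the graded
symmetric part of the $m$th tensor power of this resolution. Functionals are
obtained by dividing by the total momentum $\ell$. The homology in $\cF_n$ is
therefore a summand of ${\rm Tor}_n^{\C[\ell]}(M^{\otimes m},\C)$.

By (\ref{data}), $M$ is free of finite rank over the polynomials in the spatial
momenta. So this group vanishes for $n\geq2$. For $n=1$ it is the kernel of
$\ell_0$ on $M^{\otimes m}/\vec\ell\,M^{\otimes m}$, which is a free module over
the polynomials on $\sum_i\vec q^{\,(i)}=0$. Since $\Box^2$ annihilates $M$, the
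eigenvalues of $\ell_0$ are among the sums $\sum_i\pm|\vec q^{\,(i)}|$. For
$m\geq3$ none of them vanishes when three of the momenta form a nondegenerate
triangle and the others are zero. Thus $\det\ell_0\neq0$ and the kernel is zero.

Only $n=1$ with $m\leq2$ remains, and here we use triviality. A trivial
transformation has no constant term, and its linear part is $PK\phi$ for some
operator $P$. Invariance of the free action gives $KP_+K=0$ for the graded
symmetric part $P_+$ of $P$. So $P_+=0$, and the corresponding functional is the
boundary of $\pm\half\int\phi^*P\phi^*$. This proves (E).

\medskip\noindent
(F) {\it If $W$ has ghost number $-1$ and $\cD W\in\cF_{\leq1}$, then
$W-\cD V\in\cF_{\leq1}$ for some local functional $V$.}
\medskip

We have $S=S_{YM}+s\Psi$ with $\Psi=\int\bc\cdot(\p\cdot A+\half\xi b)$. The
shift of the antifields by $\delta\Psi/\delta\phi$ preserves $\cF_{\leq1}$ and
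replaces $S$ by $S_{YM}$ in $\cD$. The variables $\bc,b,b^*,\bc^*$ then form
contractible pairs, with a homotopy that preserves the number of antifields. So
we may assume that $W$ does not contain them.

On the remaining variables $\cD=\delta+\gamma$ is the usual differential of
Yang-Mills theory. Here $\delta$ lowers the antighost number by one and $\gamma$
preserves it, with $A^*$ and $c^*$ counting one and two. Let $\Theta^J(c)$ be a
basis of the Lie algebra cohomology of $\g$. There are no $\Theta^J$ of degree
one or two, and each $d\Theta^J$ is $\gamma$-exact. Call a form invariant if its
coefficients are colour invariant polynomials in $F_{\mu\nu}$, the antifields
and their covariant derivatives. We use three results of Barnich, Brandt and
Henneaux on polynomial forms (Theorems 4.1, 5.2 with the remark after it, and
6.1 of \cite{BBH}).

(i) A $\gamma$-closed form equals $\alpha_J\Theta^J$ up to a $\gamma$-exact one,
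with $\alpha_J$ invariant. The sum $\alpha_J\Theta^J$ is $\gamma$-exact only if
all $\alpha_J$ vanish.

(ii) At positive antighost number, a form which is $\gamma$-closed modulo $d$
can be made $\gamma$-closed by adding a $d$-exact form.

(iii) An invariant form of top degree and antighost number at least three, which
is $\delta$-closed modulo $d$, equals $\delta\beta+d\beta'$ with $\beta$ and
$\beta'$ invariant.

We follow the reduction in Section 7 of \cite{BBH}, working modulo
$\cF_{\leq1}$, which is stable under $\cD$. Discard the terms of $W$ that lie in
$\cF_{\leq1}$, and let $W^{(k)}$ be the remaining part of highest antighost
number. Then $k\geq2$, and $W^{(k)}$ contains $k-1$ ghosts. The functional
$\gamma W^{(k)}$ is a component of $\cD W$ and is at least quadratic in the
antifields, so it vanishes. By (i) and (ii), subtracting a $\cD$-exact term
brings $W^{(k)}$ to the form $\int\alpha_J\Theta^J$. For $k=2$ or $3$ this is
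zero.

For $k\geq4$ we also have $\delta W^{(k)}+\gamma W^{(k-1)}=0$, because elements
of $\cF_{\leq1}$ have antighost number at most two. Thus
$(\delta\alpha_J)\Theta^J=dn$ up to a $\gamma$-exact form. Applying $\gamma$ and
the algebraic Poincar\'e lemma, we see that $n$ is $\gamma$-closed modulo $d$.
By (i) and (ii) we may take $n=n_J\Theta^J$ with invariant $n_J$, and then (i)
gives $\delta\alpha_J=dn_J$. By (iii), $\alpha_J=\delta\beta_J+d\beta_J'$.
Subtracting $\cD\int\beta_J\Theta^J$ leaves $\int(d\beta'_J)\Theta^J$, which is
$\gamma$-exact and can be removed as well. In every case $k$ has been lowered,
and (F) follows by induction.

We can now solve (\ref{goal}). We have $\cD_S\tilde t=\cD_s\tilde t=0$. By (E),
$\tilde t=\cD_SW_2$ with $W_2\in\cF_2$. Then $\cD_sW_2$ is $\cD_S$-closed, so
$\cD_sW_2=-\cD_SW_3$ with $W_3\in\cF_3$, and so on. All the $W_n$ have the same
weight, so the sequence terminates. Their sum $W$ has ghost number $-1$ and
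obeys $\cD W=\tilde t$. The component of (F) in $\cF_2$ gives
$W_2=\cD_sV_2+\cD_SV_3$, and therefore
\begin{equation}
\tilde t=\cD_S\cD_sV_2=-\cD_s(\cD_SV_2).
\end{equation}
The functional $\cD_SV_2$ lies in $\cF_1$ and is $\cD_S$-closed, so it
represents a symmetry of $S$. Up to a sign, its component of weight $j-1$ is the
required $U$. This completes the proof of Theorem 2.

Let us compare with \cite{Lahiri,Rivelles}. The forms of the BRST
transformations which respect power counting, that is, which have weight one,
are given up to normalization by the solutions of (\ref{kappa}). For $\xi\neq0$
they are labelled by the orthogonal matrices $1+\xi\kappa$, and for $\xi=0$ by
the antisymmetric matrices $\kappa$. Colour invariance makes $\kappa$ a number,
so that $\kappa=0$ or $\kappa=-2/\xi$. The second value turns (\ref{Phi}) into
$b\to-b-(2/\xi)\,\p\cdot A$, which is the reflection of \cite{Rivelles}. Thus
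the usual form and the Lahiri-Rivelles form are the only two which respect both
colour invariance and power counting, and in the Landau gauge there is only the
usual one. Theorem 2 shows that the mechanism proposed in \cite{Rivelles} still
accounts for every form when both conditions, and Lorentz invariance, are
dropped.

A constant term does give something different. The transformation
$s+\bar G_\epsilon$ is an off-shell nilpotent symmetry of $S$ for every
$\epsilon$. For $\xi=0$ it is obtained from $s$ by the shift
$b\to b+\epsilon$. For $\xi\neq0$ and $\epsilon\neq0$, no local change of
variables with local inverse which preserves $S$ can relate it to $s$. Indeed,
by Theorem 1 the commutators of $s$ with all even symmetries span a line, modulo
trivial ones. Those of $s+\bar G_\epsilon$ include every
$\bar G_{[\epsilon',\epsilon]}$ and span at least a plane.

Theorem 1 also shows that every odd, colour invariant local symmetry is a
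combination of $s$ and $\bar s$ on shell. So there is no independent local dual
BRST symmetry for $d\geq3$ in any of these gauges. The bound on $d$ is sharp,
since such a symmetry exists in two dimensions \cite{Malik}. The theorem fails
as well for an Abelian group, where the theory is free and has infinitely many
local symmetries.

Our results are classical and concern polynomial local transformations. They do
not cover the nonlocal forms of \cite{LM,Guises}, and we make no claim about the
convergence or the Jacobian of the series $\Phi$. The substitutions (\ref{Phi}),
on the other hand, use only the way in which $b$ enters the action. They carry
over unchanged to the generic gauge fixed action of \cite{Rivelles}.

\end{document}
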